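\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathrm{Out}(\mathbb{F})}
\newcommand{\aut}{\mathrm{Aut}(\mathbb{F})}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title{A short proof of relative hyperbolicity for relatively irreducible free-by-free extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghosh proved that high powers of two independent outer automorphisms, each fully irreducible and nongeometric relative to a free factor system, define a strongly relatively hyperbolic free-by-free group. We derive this theorem from the existence of train track maps and the bounded cancellation lemma. The proof uses neither the weak attraction theorem, nor Nielsen paths, nor a combination theorem.
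\end{abstract}

\section{Introduction}

Throughout, $\F$ is a free group of finite rank $N\geq 3$. The preimage in $\aut$ of a subgroup $Q<\out$ is an extension
$$1\to\F\to\Gamma\to Q\to 1.$$
Bestvina, Feighn and Handel \cite{BFH-97} showed that $\Gamma$ is hyperbolic when $Q$ is generated by high powers of two independent, atoroidal, fully irreducible elements. Ghosh \cite{Gh} extended this to elements that are fully irreducible only relative to a common free factor system. We give a new proof of his result. The terms in the statement are recalled in Section \ref{prelim}.

\begin{mainthm}[Ghosh]
Let $\cF=\{[F^1],\dots,[F^k]\}$ be a free factor system, possibly empty, such that $\cF\sqsubset\{[\F]\}$ is a multi-edge extension. Let $\phi,\psi\in\out$ be fully irreducible relative to $\cF$, nongeometric above $\cF$, and independent relative to $\cF$. Then there is $M$ such that the following hold for all $m,n\geq M$.
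\begin{enumerate}
\item The group $Q=\langle\phi^m,\psi^n\rangle$ is free of rank $2$. Its nontrivial elements are fully irreducible relative to $\cF$ and nongeometric above $\cF$.
\item The extension $\Gamma$ of $\F$ by $Q$ is strongly hyperbolic relative to $\{F^i\rtimes\widehat{Q}_i\}$, where $\widehat{Q}_i<\aut$ is a lift of $Q$ preserving $F^i$.
\end{enumerate}
\end{mainthm}

Item (2) is the main theorem of \cite{Gh} (Theorem 4.15). There $Q$ is taken from Corollary 3.7, which supplies item (1) for all sufficiently large exponents. We prove both items, so that nothing is borrowed from \cite{Gh}. We do not assume that $\phi$ and $\psi$ are rotationless. The other results of \cite{Gh}, on reducible or geometric generators, are not treated here.

\medskip
\textbf{Idea of proof:} For each $s\in\{\phi^{\pm1},\psi^{\pm1}\}$ we take a train track map on a tree and consider the closed set $Z_s$ of lines that never acquire a long legal segment under iteration. Such a line must lose illegal turns, for otherwise a recurrent piece of it closes up to a conjugacy class that does not grow. Hence $s$ contracts the lines of $Z_s$ (Lemma \ref{contraction}), and it follows quickly that the four sets $Z_s$ are pairwise disjoint. A finite covering argument turns disjointness into the 3-of-4 stretch property (Proposition \ref{stretch}).

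We then prove a linear isoperimetric inequality directly. A loop is filled by corridors of least total length $W$. Each region between the corridors gives one inequality, and these add up to $2W\leq W+\mathrm{const}\cdot(\text{length of the loop})$. A reader who wants only item (2) may skip Proposition \ref{irreducible}.

\medskip
The proof in \cite{Gh} uses improved relative train tracks, the weak attraction theorem of Handel and Mosher \cite{HM}, estimates on legality ratios and electric lengths, and the combination theorem of Mj and Reeves \cite{MjR}. The later generalization by Ghosh and G\"ultepe \cite{GG} follows the same route. For cyclic $Q$, Dahmani and Li \cite{DL} work with train tracks on trees, as we do, and they also finish with a combination theorem. Related growth estimates appear in \cite{FMS} and, in the language of currents, in \cite{Gu,Uy}.

Several of our ingredients are borrowed. The 3-of-4 stretch property originates with Mosher \cite{Mo}. Protecting long legal segments and counting illegal turns are ideas from \cite{BFH-97}. Limits of Stallings graphs were used to prove irreducibility in \cite{HM,Gh}. Corridors were used to bound area in \cite{BF}, and for mapping tori in \cite{BG}; Gautero \cite{Ga} gave another direct treatment of mapping tori. The simplification comes mainly from the recurrence argument in Lemma \ref{contraction} and the summation in Proposition \ref{isoperimetric}.

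\section{Preliminaries}\label{prelim}

\subsection{Free factor systems and trees}

A \emph{free factor system} $\cF=\{[F^1],\dots,[F^k]\}$ consists of the conjugacy classes of nontrivial subgroups $F^i$ in a decomposition $\F=F^1*\dots*F^k*F'$. We write $\cF\sqsubset\cF'$ if each $F^i$ is conjugate into a member of $\cF'$. An element of $\F$ is \emph{nonperipheral} if it is nontrivial and not conjugate into any $F^i$. An outer automorphism is \emph{fully irreducible relative to $\cF$} if it fixes each $[F^i]$ and no positive power of it preserves a proper free factor system $\cF'\sqsupset\cF$ other than $\cF$.

Let $G$ be a marked graph with a subgraph $G_0$ representing $\cF$. The extension $\cF\sqsubset\{[\F]\}$ is \emph{multi-edge} if $G\setminus G_0$ has at least two edges for every such pair. Collapsing each component of the preimage of $G_0$ in the universal cover $\widetilde G$ gives an \emph{$\cF$-tree} $T$. These are the minimal simplicial $\F$-trees with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $F^i$. We give $T$ an invariant metric $d_T$ in which edges have length at least $1$, and write $\|g\|_T$ for translation length. Then $\|g\|_T>0$ exactly when $g$ is nonperipheral. If nontrivial elements $a,a'$ fix distinct vertices $x,y$, then
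\begin{equation}\label{product}
\|aa'\|_T=2d_T(x,y).
\end{equation}

\subsection{Lines and the weak topology}

A \emph{line} is an ordered pair of distinct points of $\partial\F$. We do not pass to the quotient by $\F$. A free factor system \emph{carries} a line if both points lie in the boundary of one conjugate of one of its members. Let $\cB\subset\partial\F\times\partial\F$ be the space of lines not carried by $\cF$. Automorphisms preserving $\cF$ act on $\cB$ by homeomorphisms. For subsets of $\cB$, \emph{invariant} means $\F$-invariant.

The realization of $\ell\in\cB$ in $\widetilde G$ projects to a nondegenerate oriented geodesic $\ell_T$ in $T$. Each end of $\ell_T$ is infinite or stops at a vertex with nontrivial stabilizer. For a nontrivial finite reduced edge path $\sigma$ in $T$, the set
$$\Cyl(\sigma)=\{\ell\in\cB:\ \ell_T\text{ contains $\sigma$, with its orientation}\}$$
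is compact and open, since it is the set of lines through a segment of $\widetilde G$. Let $e$ run over representatives of the finitely many orbits of oriented edges. The union of the sets $\Cyl(e)$ is compact and meets every orbit in $\cB$. By Zorn's lemma, every nonempty closed invariant set therefore contains a minimal one.

\begin{lemma}\label{compact}
Let $Y\subset\cB$ be closed and invariant, and let $\Sigma$ be a set of edge paths in $T$ such that $\ell_T$ contains a translate of a member of $\Sigma$ for every $\ell\in Y$. Then there are an integer $r\geq2$ and a finite set $\Sigma_0\subset\Sigma$ such that, for $\ell\in Y$, every segment of $\ell_T$ of length at least $r$ contains a translate of a member of $\Sigma_0$.
\end{lemma}

\begin{proof}
For each representative edge $e$, cover $Y\cap\Cyl(e)$ by finitely many sets $\Cyl(g\sigma)$ with $\sigma\in\Sigma$. The paths $g\sigma$ used lie within a bounded distance of $e$. Apply this to an edge in the middle of the given segment.
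\end{proof}

\subsection{Bounded cancellation and train track maps}

Let $\Theta\in\aut$ preserve $\cF$. A \emph{$\Theta$-map} between $\cF$-trees is a piecewise linear map $f:T\to T'$ with $f(gx)=\Theta(g)f(x)$. Such maps exist, they are Lipschitz quasi-isometries, and any two of them are a bounded distance apart. The bounded cancellation lemma \cite{Co}, applied in the marked graphs before collapsing, gives a \emph{cancellation constant} $B>0$ such that
$$f([x,y])\text{ lies in the $B$-neighborhood of }[fx,fy]\qquad\text{for all }x,y\in T.$$
The ends of $\ell_T$ are sent to those of $(\Theta\ell)_{T'}$, so $f(\ell_T)$ lies in the $B$-neighborhood of $(\Theta\ell)_{T'}$.

We use the following form of the Bestvina--Handel theorem \cite{BH}, due to Francaviglia and Martino \cite[Section 8]{FM}.

\begin{theorem}\label{tt}
Suppose $\Theta$ represents an outer automorphism that is fully irreducible relative to $\cF$. Then there are an $\cF$-tree $T$, a number $\lambda\geq1$, and a $\Theta$-map $f:T\to T$ sending vertices to vertices, such that each $f^n$ is injective on each edge and stretches it uniformly by $\lambda^n$.
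\end{theorem}

A geodesic of $T$ is \emph{legal} if every $f^n$ is injective on it. In that case its image under $f$ is legal and $\lambda$ times as long. A \emph{corner} (or illegal turn) of a geodesic is an interior vertex at which it is not locally legal. A geodesic without corners is legal.

\subsection{Attracting laminations}

An element $\phi$ as above is \emph{nongeometric above $\cF$} if it has an invariant dual lamination pair $\Lambda^\pm_\phi$ that fills relative to $\cF$ and whose nonattracting subgroup system is $\cF$. The last condition says that the conjugacy classes weakly attracted to $\Lambda^\pm_\phi$ under $\phi^{\pm1}$ are exactly the nonperipheral ones. \emph{Independence relative to $\cF$} \cite[Definition 3.6]{Gh} includes the condition that each lamination of either automorphism is weakly attracted to both laminations of the other. This is the only part of that definition we need.

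\medskip
\textbf{Notations:} Let $S=\{\phi,\phi^{-1},\psi,\psi^{-1}\}$. Choose lifts $\hat s\in\aut$ of the elements $s\in S$, with inverse elements having inverse lifts. Let $\Lambda_s$ be the given attracting lamination of $s$, and let the line $\gamma_s$ represent a generic leaf. A line $\ell$ is \emph{weakly attracted} to $\Lambda_s$ if every neighborhood of $\gamma_s$ contains a translate of $\hat s^n\ell$, or of its reverse, for all large $n$. A \emph{copy} of a path is a translate of it or of its reverse.

\medskip
\textbf{Standing assumptions:} Generic leaves are birecurrent and nonperiodic \cite[Section 3.1]{BFH-00}, and dual laminations have the same free factor support. So the hypotheses give the following for each $s\in S$.
\begin{enumerate}
\item[(A1)] The line $\gamma_s$ is birecurrent and nonperiodic, and no proper free factor system $\cF'\sqsupset\cF$ carries it.
\item[(A2)] The axis $\ell_g\in\cB$ of each nonperipheral $g$ is weakly attracted to $\Lambda_s$.
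\item[(A3)] If $t\in S$ and $t\neq s^{\pm1}$, then $\gamma_t$ is weakly attracted to $\Lambda_s$.
\end{enumerate}
By (A1), $(\gamma_s)_T$ is bi-infinite in every $\cF$-tree $T$. The cylinders of its subpaths therefore form a neighborhood basis of $\gamma_s$.

\begin{lemma}\label{growth}
If $g$ is nonperipheral, then the lengths $\|s^ng\|_T$, $n\geq0$, are unbounded.
\end{lemma}

\begin{proof}
Suppose they are at most $L$. By (A2), each segment of $(\gamma_s)_T$ lies on the axis of an element that translates it forward by at most $L$. An element is determined by its effect on one edge, so only finitely many elements arise from long segments centered at a fixed edge. One of them then translates the whole of $(\gamma_s)_T$, contrary to (A1).
\end{proof}

\subsection{Relative hyperbolicity}

A graph is \emph{fine} if each edge lies in only finitely many embedded loops of each length. Suppose a finitely generated group $\Gamma$ acts on a connected, fine, hyperbolic graph, with finitely many orbits of edges, finite edge stabilizers and finitely generated vertex stabilizers. Then $\Gamma$ is strongly hyperbolic relative to representatives of the infinite vertex stabilizers. This is Bowditch's definition \cite{Bo}; see \cite{Hr} for its equivalence with the others. Parallel edges are harmless, since fineness makes each family of them finite and they can be identified. We use the following standard criterion.

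\begin{lemma}\label{criterion}
Let $\Gamma$ act on a connected combinatorial $2$-complex with finitely many orbits of cells and trivial edge stabilizers. Suppose there is $D$ such that every edge loop $\omega$ bounds a van Kampen diagram with at most $D|\omega|$ two-cells. Then the $1$-skeleton is hyperbolic and fine.
\end{lemma}

\begin{proof}
The $2$-cells have bounded perimeter, so the linear isoperimetric inequality gives hyperbolicity \cite[III.H.2.9]{BrH}. Each edge lies in finitely many $2$-cells. An embedded loop of length $l$ through an edge $e$ bounds a diagram that is a disc, so each of its edges is reached from $e$ by a chain of at most $Dl$ two-cells, consecutive ones sharing an edge. Only finitely many edges can be reached in this way.
\end{proof}

\section{Nonattracted lines and the 3-of-4 stretch}

\subsection{Lines that are not attracted}

Fix $s\in S$. Let $f:T\to T$ and $\lambda$ be given by Theorem \ref{tt} for $\hat s$; we write $T_s$ and $\lambda_s$ when $s$ varies. Lemma \ref{growth} shows that $\lambda>1$. Let $B$ be a cancellation constant for $f$ and put $C=B/(\lambda-1)$.

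Call an edge of $\ell_T$ \emph{good} if $\ell_T$ contains a legal segment extending it by length $C$ on both sides. If $[x,y]\subset\ell_T$ is legal, then by bounded cancellation the images of the parts of $\ell_T$ before $x$ and after $y$ project to $[fx,fy]$ within $B$ of $fx$ and $fy$ respectively. Since $\lambda C-B=C$, we obtain:
\begin{itemize}
\item[$(*)$] The map $f$ sends each good edge of $\ell_T$ to a path of good edges of $(\hat s\ell)_T$, and the images of distinct good edges have no edge in common.
\end{itemize}
Define
$$Z_s=\{\ell\in\cB:\ (\hat s^n\ell)_T\text{ has no good edge for any }n\geq0\}.$$
This set is closed and invariant, and it is preserved by reversal of lines. By $(*)$, $\hat sZ_s=Z_s$.

\begin{lemma}\label{attraction}
No line of $Z_s$ is weakly attracted to $\Lambda_s$. If $\mathcal K\subset\cB\setminus Z_s$ is compact and $\beta$ is a finite subpath of $(\gamma_s)_T$, then for all large $n$ every line of $\hat s^n\mathcal K$ contains a copy of $\beta$.
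\end{lemma}

\begin{proof}
We first show that, for each edge $e$, the path $f^n(e)$ contains a copy of $\beta$ for all large $n$. Some $f^j(e)$ is long enough to cross two oriented edges in the same orbit. It then contains a fundamental domain $[x,gx]$ for a legal axis of an element $g$. The axis of $\hat s^n(g)$ is a concatenation of translates of $f^n[x,gx]$. Choose a subpath $\beta'$ of $(\gamma_s)_T$ containing two disjoint copies of $\beta$. For large $n$, the axis of $\hat s^n(g)$ contains a copy of $\beta'$ by (A2), and $f^n[x,gx]$ is longer than $\beta'$. One of the two copies of $\beta$ then lies in a translate of $f^n[x,gx]\subset f^{n+j}(e)$.

In particular $(\gamma_s)_T$ is legal, which gives the first assertion. For the second, let $\ell\in\mathcal K$ and let $e$ be a good edge of some $(\hat s^j\ell)_T$. For all $\ell'$ in a neighborhood of $\ell$, the edge $e$ is good in $(\hat s^j\ell')_T$, and so $(\hat s^{j+n}\ell')_T$ contains $f^n(e)$ for all $n$. Finitely many such neighborhoods cover $\mathcal K$.
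\end{proof}

Below, $O(1)$ denotes a bound that may depend on $n$ but not on the points or lines considered.

\begin{lemma}[Contraction]\label{contraction}
For each $\ell\in Z_s$ the geodesic $\ell_T$ is unbounded. Given $\delta>0$, for all large $n$ we have
$$d_T(f^nx,f^ny)\leq\delta\, d_T(x,y)+O(1)\qquad(\ell\in Z_s,\ \ x,y\in\ell_T).$$
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the number of legal pieces into which $[x,y]$ is cut by its corners. This is a metric on $T$, the map $f$ does not increase it, and $\rho\leq d_T+2$. Legal segments of lines of $Z_s$ have length at most some constant $L$, so $d_T\leq L\rho$ along these lines.

\emph{Step 1: $\ell_T$ is unbounded.} Otherwise $\ell_T=[x,y]$, where $x$ and $y$ are fixed by nontrivial elements $a$ and $a'$. Then $(\hat s^n\ell)_T=[f^nx,f^ny]$, and \eqref{product} gives
$$\|s^n(aa')\|_T=2d_T(f^nx,f^ny)\leq 2L\rho(x,y)$$
for all $n$. This contradicts Lemma \ref{growth}.

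\emph{Step 2: every line of $Z_s$ contains a zigzag.} By a \emph{zigzag} we mean a reduced edge path with four successive corners $v_0,v_1,v_2,v_3$ such that $f^n[v_0,v_1]$ meets $f^n[v_2,v_3]$ for some $n$, and hence for all larger $n$.

The lines of $Z_s$ without zigzags form a closed invariant set. Suppose it is nonempty, and take a line $\ell$ in a minimal nonempty closed invariant subset $Y$ of it. Let $v_0,v_1,\dots$ be successive corners of $\ell_T$ running out an infinite end. By minimality, any edge path in $\ell_T$ has a translate in every line of $Y$. By Lemma \ref{compact}, it therefore recurs arbitrarily far out along this end, with the same orientation. In particular there are $g\in\F$ and $j\geq1$ with
$$g(v_0,v_1,v_2)=(v_j,v_{j+1},v_{j+2}).$$
As $g$ moves an edge along a geodesic and preserves its direction, $g$ is nonperipheral.

Fix $n$. Put $I_i=f^n[v_i,v_{i+1}]$, and let $p_i$ be the median of $f^nv_{i-1},f^nv_i,f^nv_{i+1}$, so that $I_{i-1}\cap I_i=[f^nv_i,p_i]$. There are no zigzags, so $I_{i-1}$ and $I_{i+1}$ are disjoint. Hence the points $f^nv_i,p_i,p_{i+1},f^nv_{i+1}$ lie on $I_i$ in this order, with $p_i\neq p_{i+1}$. It follows that the legal segments $[p_i,p_{i+1}]$ concatenate to a geodesic ray. This ray stays a bounded distance from $(\hat s^n\ell)_T$ and so eventually lies in it. Thus $d_T(p_i,p_{i+1})\leq L$ for all large $i$. But this distance depends only on the orbit of $[v_{i-1},v_{i+2}]$, which recurs, so the bound holds for all $i\geq1$.

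Since $\hat s^n(g)p_1=p_{j+1}$, we get $\|s^ng\|_T\leq jL$ for every $n$. This again contradicts Lemma \ref{growth}.

\emph{Step 3: the estimate.} By Step 2 and Lemma \ref{compact}, there are $r$ and $n_0$ such that every segment of length at least $r$ in a line of $Z_s$ contains a zigzag whose two outer pieces meet under $f^{n_0}$. For such a zigzag, $\rho(v_0,v_3)=3$ and $\rho(f^{n_0}v_0,f^{n_0}v_3)\leq2$. Leave out the first and last legal pieces of $[x,y]$ and group the others into blocks of $r$ consecutive pieces. Each complete block loses a piece under $f^{n_0}$, so with $\theta=1-1/r$ we have
$$\rho(f^{n_0}x,f^{n_0}y)\leq\theta\rho(x,y)+2.$$
For each $n$, the points $f^nx$ and $f^ny$ are within $O(1)$ of $(\hat s^n\ell)_T$, and $\hat s^n\ell\in Z_s$. We can therefore iterate, and we obtain
$$d_T(f^nx,f^ny)\leq L\rho(f^nx,f^ny)+O(1)\leq L\theta^{\lfloor n/n_0\rfloor}d_T(x,y)+O(1).$$
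The coefficient tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proposition}\label{disjoint}
\begin{enumerate}
\item Let $Y\subset\cB$ be closed, invariant and preserved by reversal. If $\gamma_{s^{-1}}\notin Y$, then $Y\cap Z_s=\emptyset$.
\item The four sets $Z_s$, $s\in S$, are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by showing that $Z_s\cap Z_{s^{-1}}=\emptyset$. Let $f':T'\to T'$ be the train track map for $s^{-1}$. Let $h:T\to T'$ be an equivariant map, with multiplicative quasi-isometry constant $\kappa$. Choose $\delta<1/\kappa$, and choose $n$ so that Lemma \ref{contraction} applies to both $f$ and $f'$. The map $(f')^nhf^n$ is equivariant, so it is a bounded distance from $h$. Suppose $\ell\in Z_s\cap Z_{s^{-1}}$ and $x,y\in\ell_T$. The points $hf^nx$ and $hf^ny$ are within $O(1)$ of $(\hat s^n\ell)_{T'}$, and $\hat s^n\ell\in Z_{s^{-1}}$. Hence
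\begin{align*}
\kappa^{-1}d_T(x,y)&\leq d_{T'}(hx,hy)+O(1)\\
&\leq\delta\,d_{T'}(hf^nx,hf^ny)+O(1)\leq\delta^2\kappa\,d_T(x,y)+O(1).
\end{align*}
So $\ell_T$ is bounded, contrary to Lemma \ref{contraction}.

(1) Write $Z_s=\F\mathcal K$ with $\mathcal K$ compact, and let $\beta$ be a finite subpath of $(\gamma_{s^{-1}})_{T'}$. We have just seen that $\mathcal K$ misses $Z_{s^{-1}}$. By Lemma \ref{attraction} for $s^{-1}$, when $n$ is large every line of $\hat s^{-n}Z_s=Z_s$ contains a copy of $\beta$. So if $Y$ meets $Z_s$, then it meets every such $\Cyl(\beta)$ and hence contains $\gamma_{s^{-1}}$.

(2) If $t\neq s^{\pm1}$, then $\gamma_{s^{-1}}\notin Z_t$ by (A3) and Lemma \ref{attraction}. Apply (1) with $Y=Z_t$.
\end{proof}

\subsection{Stretching}

We now fix one $\cF$-tree $X$ with edges of length $1$. Write $V$ for its vertex set, $d$ for its metric and $\|\cdot\|$ for its translation length.
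\begin{itemize}
\item If $\cF\neq\emptyset$, choose $X$ so that every vertex has nontrivial stabilizer. Then $V$ is identified with the set of conjugates of the $F^i$.
\item If $\cF=\emptyset$, let $X$ be the Cayley tree of a basis, so that $V=\F$.
\end{itemize}
In both cases the automorphisms $\Theta$ preserving $\cF$ act on $V$, with $\Theta(gx)=\Theta(g)\Theta(x)$.

\begin{lemma}\label{constants}
There is $c>0$ such that, for all $s\in S$ and $n\geq0$, the map $\hat s^n:V\to V$ has Lipschitz and cancellation constants at most $c\lambda_s^n$.
\end{lemma}

\begin{proof}
Take equivariant maps $h:X\to T_s$ and $h':T_s\to X$. The map $f^n$ has Lipschitz constant $\lambda^n$ and cancellation constant $B(1+\dots+\lambda^{n-1})$. So both constants of $h'f^nh$ are at most a fixed multiple of $\lambda^n$. The maps $h\hat s$ and $fh$ are within some distance $D$ on $V$, and by induction $h\hat s^n$ and $f^nh$ are within $D(1+\dots+\lambda^{n-1})$. Thus $\hat s^n$ is within a fixed multiple of $\lambda^n$ of $h'f^nh$.
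\end{proof}

\begin{lemma}\label{counting}
Let $Y\subset\cB$ be closed and invariant, and let $S'\subset S$ be a nonempty set with $Y\cap\bigcap_{s\in S'}Z_s=\emptyset$. Then there is $\epsilon>0$ such that, for every nonperipheral $g$ with $\ell_g\in Y$, some $s\in S'$ satisfies
$$\|s^ng\|\geq\epsilon\lambda_s^n\|g\|\qquad\text{for all }n\geq0.$$
\end{lemma}

\begin{proof}
For $U\subset\cB$, let $\eta_g(U)$ be the number of cosets $a\langle g\rangle$ with $a\ell_g\in U$; this is the usual counting current. Thus $\eta_g(\Cyl(\sigma))$ is the number of translates of $\sigma$ per period in the axis of $g$. In particular $\|g\|=\sum_e\eta_g(Y\cap\Cyl(e))$, where $e$ runs over representatives of the oriented edges of $X$.

Each $Y\cap\Cyl(e)$ is covered by finitely many open sets $\hat s^{-j}\Cyl(\sigma)$, where $s\in S'$, $j\geq0$, and $\sigma$ is a legal edge path in $T_s$ that extends one of its edges by at least $C$ on both sides. Let $J$ be the total number of sets in these covers. One of them has $\eta_g$-measure at least $\|g\|/J$. For this one, the axis of $\hat s^j(g)$ in $T_s$ contains at least $\|g\|/J$ translates of $\sigma$ per period. Edge stabilizers are trivial, so it has at least as many good edges per period. By $(*)$,
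$$\lambda_s^n\|g\|/J\leq\|s^{j+n}g\|_{T_s}\leq\lambda_s^j\|s^ng\|_{T_s}.$$
Only finitely many $j$ occur, and $\|\cdot\|_{T_s}$ is at most a constant multiple of $\|\cdot\|$.
\end{proof}

\begin{proposition}[3-of-4 stretch]\label{stretch}
There is $\epsilon>0$ with the following properties.
\begin{enumerate}
\item For each nonperipheral $g$, at least three $s\in S$ satisfy $\|s^ng\|\geq\epsilon\lambda_s^n\|g\|$ for all $n\geq0$.
\item For all $x,y\in V$, at least three $s\in S$ satisfy $d(\hat s^nx,\hat s^ny)\geq\epsilon\lambda_s^nd(x,y)$ for all $n\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{disjoint}(2), Lemma \ref{counting} applies to $Y=\cB$ and each two-element set $S'$. This proves (1). If $\cF\neq\emptyset$, then (2) follows from (1) and \eqref{product}.

Suppose $\cF=\emptyset$. We may take $x=1$ and $y\neq1$; write $|y|=d(1,y)$. If $|y|\geq2c/\epsilon$, choose a letter $a$ so that the word $ya$ is cyclically reduced. For three values of $s$, item (1) and Lemma \ref{constants} give
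$$|\hat s^ny|\geq\|s^n(ya)\|-|\hat s^na|\geq(\epsilon|y|-c)\lambda_s^n\geq\tfrac{\epsilon}{2}\lambda_s^n|y|.$$
If $|y|<2c/\epsilon$, then for three values of $s$ we have $|\hat s^ny|\geq\|s^ny\|\geq\epsilon\lambda_s^n\geq\frac{\epsilon^2}{2c}\lambda_s^n|y|$. So (2) holds after decreasing $\epsilon$.
\end{proof}

\section{Free subgroups and relative irreducibility}

Choose $M$ so that $\epsilon\lambda_s^M\geq4$ for all $s\in S$, with $\epsilon$ as in Proposition \ref{stretch}, and let $m,n\geq M$. Let $Q$ be the free group on two letters, mapped to $\out$ by sending the letters to $\phi^m$ and $\psi^n$. Let $\cT$ be its Cayley tree.

\begin{lemma}\label{free}
No nontrivial $\xi\in Q$ fixes a nonperipheral conjugacy class. In particular $Q$ embeds in $\out$, and $\langle\phi^m,\psi^n\rangle$ is free of rank $2$.
\end{lemma}

\begin{proof}
If $\xi$ fixes $[g]$, then the function $q\mapsto\|q^{-1}g\|$ is periodic along the axis of $\xi$ in $\cT$. At a vertex of the axis where it is largest, it fails to increase in two directions. This contradicts Proposition \ref{stretch}(1).
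\end{proof}

The same maximum principle applies to free factors.

\begin{proposition}\label{irreducible}
If $M$ is large enough, every nontrivial element of $Q$ is fully irreducible relative to $\cF$.
\end{proposition}

\begin{proof}
Call a subgroup $A$ a \emph{factor} if it is not cyclic, contains a nonperipheral element, and represents a member of a proper free factor system $\cF'\sqsupset\cF$. Its minimal subtree $X_A\subset X$ is cocompact and is not a line. Let $\gap(A)<\infty$ be the greatest length of a segment of $X_A$ with no branch point of $X_A$ in its interior. Call $A$ \emph{small} if $\gap(A)\leq4c/\epsilon$. This notion does not depend on $m$ and $n$.

\emph{Step 1: if $A$ is not small, then three $s\in S$ satisfy $\gap(s^jA)>\gap(A)$ for all $j\geq M$.} Let $[x,y]$ realize $\gap(A)$, and let $s$ be one of the three elements that Proposition \ref{stretch}(2) gives for $x,y$. Every end of $X_A$ lies beyond $x$ or beyond $y$, and both cases occur. The images of these ends are the ends of $X_{\hat s^jA}$. By Lemma \ref{constants}, they project to $[\hat s^jx,\hat s^jy]$ within $c\lambda_s^j$ of the corresponding endpoints. Hence
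$$\gap(s^jA)\geq(\epsilon\,\gap(A)-2c)\lambda_s^j\geq2\,\gap(A).$$

\emph{Step 2: the closure $Y$ in $\cB$ of the set of lines carried by small factors contains no $\gamma_s$.} Let $(G,G_0)$ be a marked graph pair giving $X$, and call the edges outside $G_0$ \emph{top edges}. If $\gamma_s\in Y$, there are small factors $A_j$, with Stallings core graphs $K_j\to G$, such that each finite subpath of $\gamma_s$ in $G$ lifts to $K_j$ for all large $j$. The branch points cut $K_j$ into at most $3N$ arcs, each crossing at most $\gap(A_j)$ top edges. So $K_j$ can be subdivided into a bounded number of arcs, each of which is a single top edge or maps into $G_0$.

Pass to a subsequence along which these arcs are glued in a constant pattern, and each arc either has a constant image path in $G$ or has length tending to infinity. The constant arcs form a finite graph $K\to G$ contained in every $K_j$. Consider a subpath of $\gamma_s$ that begins and ends with top edges. Its lift to $K_j$ crosses the whole of every arc that it enters, and so lies in $K$ once $j$ is large. Such subpaths exhaust $\gamma_s$ and $K$ is finite, so $\gamma_s$ lifts to $K$. Then $[A_j]$ carries $\gamma_s$, contrary to (A1).

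\emph{Step 3: conclusion.} By Step 2 and Proposition \ref{disjoint}(1), $Y$ misses every $Z_s$. Apply Lemma \ref{counting} to $Y$ and each one-element set $S'$. After increasing $M$, all four of $\phi^{\pm m},\psi^{\pm n}$ strictly increase $\|g\|$ for every nonperipheral element $g$ of every small factor.

Suppose a nontrivial element of $Q$ is not fully irreducible relative to $\cF$. Then a positive power $\xi$ of it fixes a member $[A]\notin\cF$ of a proper free factor system $\cF'\sqsupset\cF$. The group $A$ contains a nonperipheral element $g$, and it is not cyclic by Lemma \ref{free}. So $A$ is a factor. The function $q\mapsto\gap(q^{-1}A)$ is periodic along the axis of $\xi$ in $\cT$. Step 1, applied at a maximum, shows that $q^{-1}A$ is small for every $q$ on the axis. For adjacent vertices $q,q'$ of the axis, each of $\|q^{-1}g\|$ and $\|(q')^{-1}g\|$ then exceeds the other, a contradiction.
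\end{proof}

\section{Relatively hyperbolic extensions}

The chosen lifts of $\phi$ and $\psi$ define a lift $q\mapsto\hat q$ of $Q$ to a subgroup $\widehat Q<\aut$. The group $\Gamma=\F\rtimes\widehat Q$ acts on $V$. For $q\in Q$, let $X_q$ be the tree with vertex set $V$ and metric
$$d_q(x,y)=d(\hat q^{-1}x,\hat q^{-1}y).$$
We need only two properties of these trees. They follow from Proposition \ref{stretch}(2) and from bounded cancellation, respectively.
\begin{enumerate}
\item[(F)] If $q',q''$ are distinct neighbors of $q$ in $\cT$, then $d_{q'}+d_{q''}\geq4d_q$.
\item[(B)] There is $b\geq1$ such that, if $q,q'$ are adjacent and the vertex $z$ lies between $x$ and $y$ in $X_q$, then $d_{q'}(x,z)+d_{q'}(z,y)\leq d_{q'}(x,y)+b$.
\end{enumerate}

Glue all the trees $X_q$ along $V$, keeping their edges distinct. For each ordered pair $q,q'$ of adjacent vertices of $\cT$ and each edge $e$ of $X_q$, attach a $2$-cell along $e$ and the geodesic of $X_{q'}$ with the same endpoints. Call the resulting complex $\Omega$. The group $\Gamma$ permutes the trees transitively, and the stabilizer of each is $\F$. So $\Gamma$ acts on $\Omega$ with trivial edge stabilizers and finitely many orbits of cells.

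\begin{proposition}\label{isoperimetric}
Every edge loop $\omega$ in $\Omega$ bounds a van Kampen diagram with at most $180\,b\,|\omega|$ two-cells.
\end{proposition}

\begin{proof}
\emph{Step 1: corridors.} Draw $\omega$ on the boundary circle of a disc, with each vertex widened to a short arc. Suppose that at a vertex $x$ the loop passes from an edge of $X_q$ to an edge of $X_{q'}$. On the corresponding arc, place one \emph{mark} for each edge of the geodesic from $q$ to $q'$ in $\cT$, in order. We say that these marks have \emph{position} $x$. Each interval of the circle between marks now has a \emph{level}, which is a vertex of $\cT$, and going around the circle traces a closed path in $\cT$.

Since $\cT$ is a tree, the marks can be paired by disjoint chords so that paired marks cross the same edge of $\cT$ in opposite directions. The chords cut the disc into \emph{regions}, and all intervals on the boundary of one region have the same level. If a chord joins marks with positions $x,y$ and separates levels $q,q'$, give it the weight $d_q(x,y)+d_{q'}(x,y)$. Choose the pairing to minimize the total weight $W$.

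Replace each such chord by a corridor of $d_q(x,y)$ two-cells, with the $X_q$-geodesic from $x$ to $y$ on one side and a path in $X_{q'}$ on the other. Each region is then bounded by a loop in a single tree, which is contracted without using $2$-cells. So the area of $\omega$ is at most $W$.

\emph{Step 2: summation.} Let $R$ be a region of level $q$. Its \emph{sides} are the chords and the edges of $\omega$ on its boundary. Let $\nu$ be the number of sides, and let $\mu$ of them be edges of $\omega$. The weight of each chord of $R$ has a \emph{near} term $d_q(x,y)$ and a \emph{far} term $d_{q'}(x,y)$, where $q'$ is the level across the chord. Let $\near(R)$ and $\far(R)$ be the sums of these terms. We claim that
\begin{equation}\label{region}
2\,\near(R)\leq\far(R)+90\,b\,(\nu-2+\mu).
\end{equation}
Over all regions, $\near(R)$ and $\far(R)$ each sum to $W$, and $\mu$ sums to $|\omega|$. There is one more region than there are chords, so $\nu-2$ sums to $|\omega|-2$. Thus \eqref{region} gives $2W\leq W+180\,b\,|\omega|$, as required.

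\emph{Step 3: proof of \eqref{region}.} Two consecutive marks with no edge of $\omega$ between them have the same position and cross different edges of $\cT$. This rules out a region whose only side is a chord. No edge of $\Omega$ is a loop, so $\nu\geq2$. If $\nu=2$ and $\mu=0$, the same remark shows that the two chords join the same positions and have different levels across them. In that case \eqref{region} is (F).

In all other cases $\nu\leq3(\nu-2+\mu)$, so it suffices to show that $2\,\near(R)\leq\far(R)+30b\nu$. Realize the sides of $R$ as geodesics in $X_q$. They form a closed path in a tree, so its edges cancel in noncrossing pairs. No side cancels against itself. The edges of one side that cancel against a given other side are therefore consecutive, and they form a segment that the two sides cross in opposite directions. By planarity there are at most $3\nu$ of these \emph{shared segments}. A shared segment $[u,v]$ is of one of three kinds.
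\begin{enumerate}
\item[(i)] One of its two sides is an edge of $\omega$. Then $d_q(u,v)=1\leq2b$.

\item[(ii)] Its two sides are chords with the same level $q'$ across them. Going around $R$, one passes through $x,u,v,y$ and the other through $x',v,u,y'$, where $x,y$ and $x',y'$ are the positions of their marks. We can pair these four marks the other way by two chords inside $R$, joining $x$ to $y'$ and $x'$ to $y$. This is again an admissible pairing. Estimate the first new chord through $u$ and the second through $v$. The total $d_q$-length drops by at least $2d_q(u,v)$, and by (B) the total $d_{q'}$-length rises by at most $4b$. Minimality of $W$ gives $d_q(u,v)\leq2b$.

\item[(iii)] Its two sides are chords with different levels $q',q''$ across them. Then (F) gives $4d_q(u,v)\leq d_{q'}(u,v)+d_{q''}(u,v)$.
\end{enumerate}
The shared segments cut the chords of $R$ into at most $6\nu$ pieces. By (B), the right-hand sides in (iii) therefore add up to at most $\far(R)+6b\nu$. Summing over all shared segments, we get
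$$2\,\near(R)\leq\sum4d_q(u,v)\leq3\nu\cdot8b+\far(R)+6b\nu=\far(R)+30b\nu.$$
This proves \eqref{region}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{free} and Proposition \ref{irreducible}, $Q$ is free of rank $2$, and its nontrivial elements are fully irreducible relative to $\cF$ and have no periodic nonperipheral conjugacy class. For a multi-edge extension, a relatively fully irreducible element either has such a class or is nongeometric above $\cF$ \cite[Part IV, Proposition 2.2]{HM}. This gives (1). The last citation plays no part in (2).

By Proposition \ref{isoperimetric} and Lemma \ref{criterion}, the $1$-skeleton of $\Omega$ is fine and hyperbolic. It remains to identify the vertex stabilizers.

Suppose $\cF\neq\emptyset$. Since $Q$ fixes each $[F^i]$, the vertices $F^1,\dots,F^k$ represent the distinct $\Gamma$-orbits in $V$. The stabilizer of the vertex $F^i$ is the normalizer of $F^i$ in $\Gamma$. It meets $\F$ in $F^i$ and maps onto the free group $Q$, so it equals $F^i\rtimes\widehat Q_i$ for any lift $\widehat Q_i$ preserving $F^i$. These groups are infinite and finitely generated, and (2) follows.

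If $\cF=\emptyset$, there is one orbit of vertices, with stabilizer $\widehat Q$. So $\Gamma$ is strongly hyperbolic relative to a free group of rank $2$. A finitely generated group that is strongly hyperbolic relative to hyperbolic subgroups is hyperbolic \cite[Corollary 2.41]{Os}. Thus $\Gamma$ is hyperbolic, which is assertion (2) in this case.
\end{proof}

\end{document}
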